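\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\d{{\rm d}}\def\e{{\rm e}}\def\Per{{\rm Per}}\def\dist{{\rm dist}}\def\vv{\varepsilon}

\title{\bf Sharp $\infty$-Wasserstein Convergence for Empirical Measures of Brownian Motion on Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact long-time asymptotics of the $\infty$-Wasserstein distance between the empirical measure of Brownian motion on the flat torus of dimension $d\ge4$ and the uniform distribution. The distance is asymptotic to the radius of the largest ball missed by the path, which gives an explicit constant. The result includes the critical dimension $d=4$, where the cost of the fluctuations accumulated over all scales is of the same order as this radius. We bound that cost by a strictly smaller constant.
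\end{abstract}
\noindent{\bf MSC 2020:} primary 60D05, 60J65; secondary 49Q22, 60G15\\
{\bf Keywords:} Empirical measure, Brownian motion, $\infty$-Wasserstein distance, cover time, Gaussian free field

\section{Introduction and main results}

Let $M=\R^d/\Z^d$ with $d\ge4$, and let $\mu$ be the Lebesgue measure on $M$; we also write $|A|=\mu(A)$. Let $(X_s)_{s\ge0}$ be the Brownian motion on $M$ generated by $\Delta$, with any initial distribution. Its empirical measures are
$$\mu_T=\frac1T\int_0^T\delta_{X_s}\,\d s,\quad T>0.$$
The $\infty$-Wasserstein distance of two probability measures is
$$\W_\infty(\mu_1,\mu_2)=\inf_\pi\ \sup_{(x,y)\in{\rm supp}\,\pi}\dist(x,y),$$
where $\pi$ runs over their couplings. Since mass has to be brought to every part of $M$,
\begin{equation}\label{LB}
\W_\infty(\mu_T,\mu)\ge R_T:=\max_{x\in M}\dist(x,X_{[0,T]}).
\end{equation}

For finite $p$, the distance $\W_p(\mu_T,\mu)$ has been studied extensively. Li and Wu \cite{LW} treat $p=2$ for subordinated Dirichlet diffusions. They regularize the empirical measure by a semigroup and bound the remaining cost by a negative Sobolev norm, an approach that goes back to \cite{AST,WZ}. Our purpose is to use this approach for $p=\infty$, and to show that \eqref{LB} is asymptotically an equality.

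Let $\omega_d$ be the volume of the unit ball of $\R^d$, and set
$$\kappa=\frac1{(d-2)^2\omega_d}.$$

\begin{thm}[Upper bounds]\label{T1}
There is a constant $c=c(d)>0$ such that, for every $b>\kappa$ and all large $T$,
$$\P\Big(\W_\infty(\mu_T,\mu)^{d-2}>\frac{b\log T}T\Big)\le T^{-c(b-\kappa)}.$$
\end{thm}

The negative Sobolev norm suited to $\W_\infty$ is
$$\|f\|_*=\sup\{\mu(fu):\ u\text{ Lipschitz},\ \|\nabla u\|_1\le1\},$$
defined for bounded $f$ with $\mu(f)=0$. Let $\xi$ be the Gaussian free field on $M$, with covariance $(-\Delta)^{-1}$, and let $\xi_t=\e^{t\Delta}\xi$. The case $d=4$ of Theorem \ref{T1} rests on the following estimate.

\begin{thm}[The critical dimension]\label{T2}
If $d=4$, then
$$\limsup_{t\downarrow0}\frac{(\E\|\xi_t\|_*)^2}{\log t^{-1/2}}\le\frac5{12\pi^2}.$$
\end{thm}

The constant matters here: the proof of Theorem \ref{T1} needs it to be less than $\frac1{2\pi^2}$. Together with the known asymptotics of $R_T$, Theorem \ref{T1} gives the exact limit.

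\begin{cor}\label{C}
For every $d\ge4$,
$$\lim_{T\to\infty}\frac T{\log T}\,\W_\infty(\mu_T,\mu)^{d-2}=\frac1{(d-2)^2\omega_d}\quad\text{in }L^p(\P),\quad 1\le p<\infty.$$
Moreover, $\W_\infty(\mu_T,\mu)/R_T\to1$ in probability.
\end{cor}

\begin{rem}
(i) The last assertion fails for $d\le3$. There $R_T=o(T^{-1/2})$, while the central limit theorem for one smooth test function shows that $\W_\infty(\mu_T,\mu)$ is at least of order $T^{-1/2}$.

(ii) For $d=4$ we get $\E\W_\infty(\mu_T,\mu)^2\sim\frac{\log T}{2\pi^2T}$. This is four times the asymptotic value of $\E\W_2(\mu_T,\mu)^2$ found in \cite{TWZ}. By contrast, for independent points in their critical dimension $d=2$, $\W_\infty$ exceeds $\W_2$ by a power of the logarithm \cite{LS}.

(iii) We treat only the flat torus, and we do not claim that the constant in Theorem \ref{T2} is optimal.
\end{rem}

Rates for $\W_p(\mu_T,\mu)$ with $p<\infty$ are proved in \cite{WZ,HMT,WWZ}, and constants are studied in \cite{WZ,TWZ,MT}. The link with cover times is raised among the open questions of \cite{HMT}. We know of no published upper bound that matches \eqref{LB}. For independent points, the order of $\W_\infty$ was found by Leighton and Shor \cite{LS} for $d=2$, and by Shor and Yukich \cite{SY} for $d\ge3$. The use of Hall's theorem to compare discrepancy with perimeter comes from these papers. The existence of the planar limit was recently proved in \cite{COPW,COP}, which exploit the regularity of optimal sets, as we do in Lemma \ref{L41}. Divergence-free corrections of the Poisson flux across scales are used in \cite{AGGT} for planar matching with finite $p$.

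Section 2 collects the tools. Section 3 derives Theorem \ref{T1} from Theorem \ref{T2}, which is proved independently in Section 4. Section 5 contains the lower bound, and the appendix contains some spectral integrals.

\section{Preparations}

By translation invariance, the law of $(\W_\infty(\mu_T,\mu),R_T)$ does not depend on the starting point. So we assume that $X_0$ has law $\mu$. Unless stated otherwise, $c,C>0$ depend only on $d$.

Let $P_t=\e^{t\Delta}$, with kernel $p_t$. The operator $(-\Delta)^{-1}$ is understood to annihilate constants. We use the Sobolev inequalities
\begin{equation}\label{Sob}
\|u-\mu(u)\|_{\frac{2d}{d-2}}\le C\|\nabla u\|_2,\qquad\|u-\mu(u)\|_{\frac d{d-1}}\le C\|\nabla u\|_1.
\end{equation}
Wu's deviation inequality \cite{Wu} states that, for bounded measurable $f$ and $a\in\R$,
\begin{equation}\label{Wu}
\P(\mu_T(f)\ge a)\le\exp\Big(-T\inf\big\{\|\nabla\phi\|_2^2:\ \phi\ge0,\ \mu(\phi^2)=1,\ \mu(f\phi^2)\ge a\big\}\Big).
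\end{equation}

Let $W$ be an $\R^d$-valued white noise on $M$. We realize the free field as $\xi(u)=\int\nabla(-\Delta)^{-1}u\cdot\d W$, so that
\begin{equation}\label{flux}
\xi_t(u)=\int_M\big((-\Delta)^{-1}P_tW\big)\cdot\nabla u\,\d\mu.
\end{equation}
Each component of the vector field in \eqref{flux} has variance $\sum|k|^{-4}\e^{-2t|k|^2}$, the sum being over $k\in2\pi\Z^d\setminus\{0\}$. Using this for $d\ge5$, and \eqref{Sob} for $d=4$, we get
\begin{equation}\label{var}
{\rm Var}\,\xi_t(u)\le Ct^{(4-d)/2}\|\nabla u\|_1^2,\quad t\in(0,1).
\end{equation}

Let $F<\infty$ be the supremum of a separable centered Gaussian family with variances at most $\sigma^2$, and let $m$ be its median. Gaussian concentration \cite{Led} gives, for $y,\theta\ge0$,
\begin{equation}\label{conc}
\P(F>m+\sigma y)\le\e^{-y^2/2},\quad|\E F-m|\le C\sigma,\quad\E\e^{\theta F}\le\e^{\theta\E F+\theta^2\sigma^2/2}.
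\end{equation}

The next two lemmas are standard.

\begin{lem}\label{L21}
Let $f$ be a random $C^1$ field on a cube $Q$ of side $L$. Suppose that $f(x)$ and $\nabla f(x)$ belong to the Wiener chaoses of order at most $j\in\{1,2\}$, and that
$$\|f(x)\|_{L^2(\P)}\le\sigma,\qquad\|\nabla f(x)\|_{L^2(\P)}\le n\sigma/L,\quad x\in Q,$$
for some integer $n\ge1$. Fix $C_0,\beta>0$. For large $\tau$:
\begin{itemize}
\item[$(1)$] if $n\le\tau^{C_0}$, then $\P(\sup_Q|f|>\tau^{1/100}\sigma)\le\tau^{-\beta}$;
\item[$(2)$] if $j=1$ and $n\le\e^{C_0\tau}$, then $\E\sup_Q|f|\le C\e^{dC_0}\sqrt\tau\,\sigma$ and $\P(\sup_Q|f|>\tau\sigma)\le\e^{-\tau}$.
\end{itemize}
\end{lem}
\begin{proof}
Cut $Q$ into $n^d$ equal cubes. Morrey's inequality on each of them and hypercontractivity give $\|\sup_Q|f|\|_{L^p(\P)}\le Cn^{d/p}p^{j/2}\sigma$ for $p\ge d+1$. Apply Markov's inequality, with a large fixed $p$ in (1) and with $p=\tau$ in (2).
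\end{proof}

\begin{lem}\label{L22}
Let $N$ be a continuous $\R^n$-valued martingale with $N_0=0$. Suppose that $\langle N\rangle_T\le\mathsf Q$ for a deterministic matrix $\mathsf Q$. Then $\E\Phi(N_T)\le\E\Phi(G)$ for every convex $\Phi\ge0$, where $G$ is centered Gaussian with covariance $\mathsf Q$.
\end{lem}
\begin{proof}
Let $Z$ be an independent standard Gaussian vector, and put $G=N_T+(\mathsf Q-\langle N\rangle_T)^{1/2}Z$. For $\theta\in\R^n$,
$$\E\e^{\theta\cdot G}=\e^{\theta\cdot\mathsf Q\theta/2}\,\E\e^{\theta\cdot N_T-\theta\cdot\langle N\rangle_T\theta/2}=\e^{\theta\cdot\mathsf Q\theta/2}.$$
So $G$ has the required law. Now use Jensen's inequality conditionally on $N$.
\end{proof}

\section{Upper bounds: proof of Theorem \ref{T1}}

Fix $b>\kappa$ and an integer $J\ge1$. Choose $h=h(T)$ with $1/h\in\mathbb N$ such that $r:=Jh$ satisfies
$$Tr^{d-2}=(b+o(1))\log T.$$
Put $t=(Kr)^2$, where $K=K(d)\ge1$ is a large constant. Let $\rho_t(x)=\mu_T(p_t(x,\cdot))$ be the regularized density. All statements in this section are for large $T$.

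Partition $M$ into cubes of side $h$. For a union $E$ of cubes, let $E^+$ be the union of the cubes at distance at most $r$ from $E$. By the weighted form of Hall's theorem,
\begin{equation}\label{Hall}
\mu_T(A)\le|A^+|\text{ for all unions of cubes }A\ \Longrightarrow\ \W_\infty(\mu_T,\mu)\le r+2\sqrt d\,h.
\end{equation}
Regularization moves mass by about $Kr$, so the triangle inequality for $\W_\infty$ would destroy the constant. We therefore regularize inside Hall's condition. The plan is as follows.
\begin{itemize}
\item[(1)] Bound $\rho_t-1$ in the uniform norm and $\rho_{2t}-1$ in the norm $\|\cdot\|_*$ (Lemmas \ref{L31} and \ref{L32}).
\item[(2)] Verify Hall's condition for sets of diameter $O(r)$. This step produces $\kappa$ (Lemmas \ref{L33} and \ref{L34}).
\item[(3)] Show that any remaining violation has an interface without small isolated pieces, and that along such interfaces the regularization error is negligible (Lemmas \ref{L35} and \ref{L36}).
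\end{itemize}

\begin{lem}\label{L31}
If $K$ is large, the event $\Omega_0=\{\|\rho_t-1\|_\infty\le\frac1{100}\}$ has probability at least $1-T^{-b}$.
\end{lem}
\begin{proof}
Let $\phi\ge0$ with $\mu(\phi^2)=1$. Put $\psi=\phi-\mu(\phi)$ and $\vartheta=t^{1-d/2}\|\nabla\phi\|_2^2$. By \eqref{Sob}, we have $0\le1-\mu(\phi)^2\le C\vartheta$ and
$$P_t(\psi^2)(x)\le\|p_t(x,\cdot)\|_{d/2}\|\psi\|_{\frac{2d}{d-2}}^2\le C\vartheta.$$
Hence $|P_t(\phi^2)(x)-1|\le C(\vartheta+\sqrt\vartheta)$, and \eqref{Wu} gives
$$\P\big(|\rho_t(x)-1|\ge\tfrac1{200}\big)\le2\exp(-cTt^{d/2-1})\le2T^{-cK^{d-2}b}.$$
Since $\|\nabla\rho_t\|_\infty\le Ct^{-(d+1)/2}$, a union bound over $T^C$ points finishes the proof.
\end{proof}

\begin{lem}\label{L32}
If $K$ is large, then $\P(\Omega_0,\ \|\rho_{2t}-1\|_*>0.98\,r)\le T^{-cb}$.
\end{lem}
\begin{proof}
Let $\|\nabla u\|_1\le1$ and $w_u=(-\Delta)^{-1}P_{2t}u$. It\^o's formula gives
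\begin{equation}\label{Ito}
\mu((\rho_{2t}-1)u)=\frac{w_u(X_0)-w_u(X_T)}T+\frac1T\int_0^T\nabla w_u(X_s)\cdot\d X_s.
\end{equation}
The Fourier coefficients of $u$ are at most $1/|k|$ in modulus. So
$$\|w_u\|_\infty\le\sum|k|^{-3}\e^{-2t|k|^2}\le Ct^{(3-d)/2},$$
and the first term in \eqref{Ito} is $O(r/\log T)$, uniformly in $u$.

Let $\zeta$ be the first time $s$ at which $\sup_x\int_0^sp_t(x,X_v)\,\d v$ exceeds $1.01\,T$. On $\Omega_0$ we have $\zeta\ge T$. Let $N(u)$ be the last term of \eqref{Ito}, stopped at $\zeta$. As $|\nabla w_u|^2\le P_t|\nabla(-\Delta)^{-1}P_tu|^2$, its quadratic variation is at most
$$\frac{2.02}T\|\nabla(-\Delta)^{-1}P_tu\|_2^2=\frac{2.02}T\,{\rm Var}\,\xi_t(u).$$
This bound holds for every Lipschitz $u$, and $N(u)$ is linear in $u$. We may therefore apply Lemma \ref{L22} to finite families of functions. Exhausting a countable $L^1$-dense subset of $\{\|\nabla u\|_1\le1\}$, we obtain
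\begin{equation}\label{cmp}
\E\exp\Big(\theta\sup_uN(u)\Big)\le\E\exp\Big(\theta\sqrt{2.02/T}\,\|\xi_t\|_*\Big),\quad\theta\ge0.
\end{equation}

We claim that $\sqrt{2.02/T}\,\E\|\xi_t\|_*\le0.92\,r$. If $d\ge5$, then \eqref{flux} and Lemma \ref{L21}(2) give $\E\|\xi_t\|_*\le Ct^{(4-d)/4}\sqrt{\log T}$. The left side of the claim is then at most $CK^{(4-d)/2}r$, and we take $K$ large. If $d=4$, then $\kappa=\frac1{2\pi^2}$ and $\log t^{-1/2}\sim\frac12\log T$. By Theorem \ref{T2}, the square of the left side is at most
$$\big(1.01\cdot\tfrac56+o(1)\big)\frac{\kappa\log T}T\le(0.92\,r)^2.$$

Now \eqref{cmp}, \eqref{conc} and \eqref{var} yield
$$\P\Big(\sup_uN(u)>0.97\,r\Big)\le\exp(-cTr^2t^{(d-4)/2})\le T^{-cb}.\qedhere$$
\end{proof}

Let $\mathsf c=d(d-2)\omega_d$ be the capacity of the unit ball $B_1\subset\R^d$. Note that $\mathsf c\kappa=\frac d{d-2}$.

\begin{lem}\label{L33}
Let $E\subset\R^d$ be compact with $|E|>0$, and let $U\supset E+B_1$ be a bounded Borel set. If $\psi\in L^{2d/(d-2)}(\R^d)$ and $\int|\nabla\psi|^2<\mathsf c$, then
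$$\int_U(1+\psi)^2>|E|\quad\text{and}\quad\int_E(1+\psi)^2<|U|.$$
\end{lem}
\begin{proof}
Write $|E|=\omega_ds^d$. By the Brunn--Minkowski inequality, $|U|\ge\omega_d(s+1)^d$. Let $f(|x|)$ be the symmetric decreasing rearrangement of $|\psi|$. The P\'olya--Szeg\H o and Cauchy--Schwarz inequalities give
$$f(y)\le\int_y^\infty|f'|\le\Big(\mathsf c^{-1}\int|\nabla\psi|^2\Big)^{1/2}y^{1-d/2}<y^{1-d/2}.$$
Since $d\ge4$, we have $(1-y^{1-d/2})^2\ge(1-1/y)^{d-1}$ for $y\ge1$. Therefore
$$\int_U(1+\psi)^2\ge d\omega_d\int_0^{s+1}(1-f(y))_+^2\,y^{d-1}\,\d y>d\omega_d\int_1^{s+1}(y-1)^{d-1}\,\d y=|E|.$$
Next, $\int_E\psi^2\le d\omega_d\int_0^sy\,\d y=\frac d2\omega_ds^2$. Hence
$$\|1+\psi\|_{L^2(E)}\le\sqrt{\omega_d}\big(s^{d/2}+s\sqrt{d/2}\big)<\sqrt{\omega_d}\,(s+1)^{d/2},$$
because $(s+1)^q\ge s^q+qs+1$ for $q\ge2$.
\end{proof}

The \emph{separation} of two cubes is the $\ell^\infty$ distance of their centers divided by $h$. Fix an integer $D\ge1$. A nonempty union of cubes is \emph{small} if all its cubes have separation at most $D(J+1)$ from one cube.

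\begin{lem}\label{L34}
With probability at least $1-T^{-\mathsf c(b-\kappa)+o(1)}$, every small set $E$ satisfies
\begin{equation}\label{loc}
|E|\le\mu_T(E^+)\quad\text{and}\quad\mu_T(E)\le|E^+|.
\end{equation}
\end{lem}
\begin{proof}
After translation and dilation by $1/r$, the pair $(E,E^+)$ is one of finitely many fixed pairs $(E_0,U_0)$. Up to null sets, these satisfy the hypothesis of Lemma \ref{L33}.

Apply \eqref{Wu} to $-1_{E^+}$ and to $1_E$. We claim that both infima are at least $(\mathsf c-o(1))r^{d-2}$. Otherwise there are $\delta>0$, a sequence $r\to0$ and admissible functions $\phi_r$ with $\|\nabla\phi_r\|_2^2\le(\mathsf c-\delta)r^{d-2}$. By \eqref{Sob}, $\mu(\phi_r)\to1$. The functions $\psi_r(x)=\phi_r(rx)-\mu(\phi_r)$ are bounded in $L^{2d/(d-2)}$ on a period cell, and their Dirichlet energy there is at most $\mathsf c-\delta$.

A subsequence converges in $L^2_{\rm loc}(\R^d)$ to some $\psi\in L^{2d/(d-2)}(\R^d)$ with $\int|\nabla\psi|^2<\mathsf c$. The constraint passes to the limit, giving $\int_{U_0}(1+\psi)^2\le|E_0|$ or $\int_{E_0}(1+\psi)^2\ge|U_0|$. This contradicts Lemma \ref{L33}.

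Thus \eqref{loc} fails for a given $E$ with probability at most $T^{-\mathsf cb+o(1)}$. The number of small sets is $O(h^{-d})=T^{\mathsf c\kappa+o(1)}$.
\end{proof}

A \emph{cut} is a pair $(A,B)$ of nonempty unions of cubes with $\dist(A,B)>r$. Its \emph{interface} $G=M\setminus(A\cup B)$ is nonempty. The cut is \emph{violating} if $\mu_T(A)+|B|>1$. It is \emph{thick} if, for each cube of $G$, at least $D$ cubes of $G$ have separation at most $D(J+1)$ from it.

\begin{lem}\label{L35}
If \eqref{loc} holds for all small sets and the hypothesis of \eqref{Hall} fails, then there is a thick violating cut.
\end{lem}
\begin{proof}
If $\mu_T(A)>|A^+|$, then $(A,M\setminus A^+)$ is a violating cut. Take a violating cut $(A,B)$ with $|G|$ minimal, and suppose that thickness fails at a cube $Q\subset G$.

For some $i\in\{1,\dots,D\}$, the shell of cubes whose separation from $Q$ lies in $((i-1)(J+1),\,i(J+1)]$ contains no cube of $G$. This shell is connected, and cubes of $A$ do not touch cubes of $B$. So the shell lies in $A$ or in $B$. Suppose that it lies in $A$.

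Let $H$ be the union of the cubes enclosed by the shell, and let $E=B\cap H$. The shell is wider than $r$, and $E^+\cap A=\emptyset$. Hence $E^+\subset H\setminus A$ and $\dist(A\cup H,B\setminus H)>r$. By \eqref{loc},
$$\mu_T(A\cup H)+|B\setminus H|\ge\mu_T(A)+\mu_T(E^+)+|B|-|E|>1.$$
So $(A\cup H,B\setminus H)$ is a violating cut, and its interface $G\setminus H$ is smaller than $G$. This is a contradiction. If the shell lies in $B$, exchange the roles of $A$ and $B$ and use the other inequality in \eqref{loc}.
\end{proof}

\begin{lem}\label{L36}
If $D=D(d,b,J)$ is large, then, outside an event of probability $T^{-b}$, on $\Omega_0$ every thick cut satisfies
$$\mu_T(1_A-P_{2t}1_A)\le|G|/100.$$
\end{lem}
\begin{proof}
Fix a cut whose interface has $m$ cubes. Put $w=\int_0^{2t}P_s1_A\,\d s$, so that $-\Delta w=1_A-P_{2t}1_A$ and $0\le w\le2t$. It\^o's formula, applied to $P_\delta w$ with $\delta\downarrow0$, gives
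$$T\mu_T(1_A-P_{2t}1_A)\le2t+\int_0^T\nabla w(X_s)\cdot\d X_s.$$
Here $2t=o(Th^d)$. Since $\partial A\subset\overline G$, the Gaussian bound on $\nabla p_s$ shows that
$$|\nabla w(x)|\le C\sqrt t\,\exp(-\dist(x,G)/\sqrt t).$$
On $\Omega_0$, every ball of radius $\sqrt t$ has $\mu_T$-mass at most $Ct^{d/2}$. Summing over the cubes of $G$, we find that the quadratic variation of the stochastic integral is at most $CTmt^{1+d/2}$ on $\Omega_0$. By the exponential martingale inequality,
$$\P\big(\Omega_0,\ \mu_T(1_A-P_{2t}1_A)>mh^d/100\big)\le\exp\big(-cTmh^{2d}t^{-1-d/2}\big)\le T^{-c_1m},$$
where $c_1>0$ does not depend on $D$.

It remains to count the thick cuts with a given $m$, which is necessarily at least $D$. Take a maximal family of cubes of $G$ with mutual separations greater than $2D(J+1)$. By thickness, it has at most $m/D$ members. Every cube that lies in $G$ or touches $G$ has separation at most $2D(J+1)+1$ from a member. The labels $A$, $B$, $G$ of these cubes determine the cut, because each component of $M\setminus\overline G$ lies in $A$ or in $B$. So there are at most
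$$\big(h^{-d}\,3^{(4D(J+1)+3)^d}\big)^{m/D}\le T^{3m/D}$$
such cuts. Finally, $\sum_{m\ge D}T^{3m/D-c_1m}\le T^{-b}$ if $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The conclusions of Lemmas \ref{L31}, \ref{L32}, \ref{L34} and \ref{L36} hold simultaneously with probability at least $1-T^{-c(b-\kappa)}$. Work on this event.

Let $(A,B)$ be a thick cut, and put $u=(1-\dist(\cdot,A)/r)_+$. Then $|u-1_A|\le1_G$ and $|\nabla u|\le1_G/r$ almost everywhere. Also $\|\rho_{2t}-1\|_\infty\le\frac1{100}$. Therefore
\begin{align*}
\mu_T(A)-|A|&=\mu_T(1_A-P_{2t}1_A)+\mu\big((\rho_{2t}-1)(1_A-u)\big)+\mu\big((\rho_{2t}-1)u\big)\\
&\le(0.01+0.01+0.98)|G|=|G|.
\end{align*}
Thus no thick cut is violating. By Lemma \ref{L35} and \eqref{Hall}, $\W_\infty(\mu_T,\mu)\le(1+2\sqrt d/J)r$. Apply this with $(b+\kappa)/2$ in place of $b$ and with $J$ large.
\end{proof}

\section{The critical dimension: proof of Theorem \ref{T2}}

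In this section $d=4$ and $\tau=\log t^{-1/2}\to\infty$. The bound of $\|\xi_t\|_*$ by the supremum of the vector field in \eqref{flux} has order $\tau$, whereas we need order $\sqrt\tau$.

We first reduce to sets whose boundary is three-dimensional at all scales below some scale $s$. For such a set, each block of smaller scales is tested against a flux nearly tangent to the boundary, so that the blocks add up in squares. Gaussian concentration then pays for the position of the set.

We use standard facts about sets of finite perimeter \cite{Mag}. Let $\Gamma_\Sigma$ be the support of the perimeter measure $|D1_\Sigma|$, and write $f(\Sigma)=\int_\Sigma f\,\d\mu$.

\begin{lem}\label{L41}
Let $f\ne0$ be bounded with $\mu(f)=0$, and let $0<\gamma<1/4$. The ratio $|f(\Sigma)|/\Per(\Sigma)^{1+\gamma}$ has a maximizer $\Sigma$. Put $S=\Per(\Sigma)$ and $s_0=(S\wedge1)^{1/3}$. Then:
\begin{itemize}
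\item[$(1)$] $\Per(\Sigma;B(x,\varrho))\ge c(\gamma\varrho)^3$ for all $x\in\Gamma_\Sigma$ and $\varrho\le cs_0$;
\item[$(2)$] up to a null set, $\Sigma$ or its complement lies in a ball of radius $C\gamma^{-3}s_0$.
\end{itemize}
\end{lem}
\begin{proof}
The isoperimetric inequality gives
\begin{equation}\label{iso}
|f(E)|\le C\|f\|_\infty\big(1\wedge\Per(E)^{4/3}\big).
\end{equation}
So the ratio tends to $0$ as the perimeter tends to $0$ or $\infty$. A maximizer exists by compactness and lower semicontinuity, and its complement is also a maximizer.

(1) Fix $\varrho_1\le cs_0$. Put $a(\varrho)=\Per(\Sigma;B(x,\varrho))$ and $m(\varrho)=|\Sigma\cap B(x,\varrho)|>0$. We may assume that $a(\varrho_1)\le S/4$, since otherwise the claim is clear. For almost every $\varrho\le\varrho_1$, the parts of $\Sigma$ inside and outside $B(x,\varrho)$ have perimeters $a+m'\le S/2$ and $S-a+m'$. By maximality,
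$$S^{1+\gamma}\le(a+m')^{1+\gamma}+(S-a+m')^{1+\gamma}.$$
If $a>m'$, this implies $S\le2^{-\gamma}(a+m')+S-a+m'$. So in all cases $a\le Cm'/\gamma$, and the isoperimetric inequality gives $m^{3/4}\le Cm'/\gamma$. Integrating, we get $m(\varrho_1)\ge c(\gamma\varrho_1)^4$. The same holds for the complement, and the relative isoperimetric inequality gives (1).

(2) We may assume that $\gamma^{-3}s_0$ is small. By (1), $\Gamma_\Sigma$ is covered by $C\gamma^{-3}$ balls of radius $cs_0$. Repeatedly replace two intersecting balls by one ball containing both, with the sum of their radii. We obtain disjoint closed balls whose radii sum to at most $C\gamma^{-3}s_0$.

Their complement is connected, so $1_\Sigma$ is a.e.\ constant there, say $0$. The parts of $\Sigma$ in these balls have perimeters $S_i$ with $\sum S_i=S$. Maximality gives $S^{1+\gamma}\le\sum S_i^{1+\gamma}$, so only one $S_i$ is positive.
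\end{proof}

Fix $\vv\in(0,1/2)$ and an integer $\ell\ge6/\vv^2$. Constants may now depend on $\vv$ and $\ell$.

We next treat one block of scales $0<a<a'$, with
$$1\le\Lambda:=\tfrac12\log(a'/a)\le\ell\log\tau+1.$$
Let $L$ be the power of $2$ in $[\tau^3\sqrt{a'},2\tau^3\sqrt{a'})$, and suppose that $L\le1/8$. We call the dyadic cubes $Q$ of side $L$ \emph{cells}, and write $jQ$ for their concentric dilates. Let $(\chi_Q)$ be a smooth partition of unity with $\chi_Q$ supported in $3Q$ and $|\nabla\chi_Q|\le C/L$.

Let $\Psi$ be the integral of the Euclidean heat kernel over the times $[a,a']$. Let $\tilde\Psi$ be $\Psi$ multiplied by a smooth cutoff at scale $L$, equal to $1$ on $B(0,L/2)$ and supported in $B(0,L)$. Set
$$g=\int_a^{a'}P_vW\,\d v,\qquad\tilde g=\tilde\Psi*W.$$
The Gaussian tails of $\Psi$ show that $g-\tilde g$ and $L\nabla(g-\tilde g)$ have standard deviation at most $\e^{-\tau}$.

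Fix a $\tau^{-2}$-net $\mathscr E$ of the unit sphere with at most $C\tau^6$ points. Given a number $\lambda\in[\vv\sqrt\tau,\sqrt\tau]$, put
\begin{equation}\label{lam}
\lambda'=\Big(\lambda^2+\frac\Lambda{4\pi^2}+1\Big)^{1/2}.
\end{equation}
A cell $Q$ is \emph{good} if, for all $e\in\mathscr E$ and all smooth $u$,
\begin{equation}\label{good}
\int\chi_Q\,\tilde g\cdot\nabla u\le\int\chi_Q\big(\lambda'|\nabla u|-\lambda\,e\cdot\nabla u\big)+\tau^{-1}\int_{3Q}|\nabla u|.
\end{equation}
Otherwise it is \emph{bad}. This event depends only on the restriction of $W$ to $5Q$.

\begin{lem}\label{L42}
For every $\beta>0$ and large $\tau$, we have $\P(Q\text{ is bad})\le\tau^{-\beta}$, uniformly in $a,a',\lambda$.
\end{lem}
\begin{proof}
As $\beta$ is arbitrary, it suffices to treat one $e$. Since the event is local, we may take $W$ to be a white noise on $\R^4$, with $g=\Psi*W$. By scaling, we may take $a'=1$. Write $k_\perp=k-(k\cdot e)e$ for $k\in\R^4$. We define stationary fields by Fourier multipliers.

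Let $w_0$ and $v$ be the images of $g$ under the multipliers
$$1_{\{|k_\perp|<1/\tau\}}\qquad\text{and}\qquad1_{\{|k_\perp|\ge1/\tau\}}\frac{k_\perp\otimes k}{|k_\perp|^2},$$
respectively. Then $v\cdot e=0$, and $g-w_0-v$ is divergence free. Put $w=w_0+\tilde g-g$.

Let $q=|v|^2-\E|v|^2$. Write $q=q_0+q_1$, where $q_0$ is the part of $q$ with spectrum in
$$\mathscr N=\{|k_\perp|\le\tau^{-1/10}|k|\}\cup\{|k|\le1/\tau\}.$$
Let $Y$ be the image of $q$ under the multiplier $1_{\mathscr N^c}\big(e-(k\cdot e)k_\perp/|k_\perp|^2\big)$. Then ${\rm div}\,Y=0$ and $Y\cdot e=q_1$. Finally, put
$$y=v+w-\frac Y{2\lambda},\qquad H=\tilde g-y=g-w_0-v+\frac Y{2\lambda}.$$
The field $H$ is divergence free and has spectrum in $\{|k|\ge1/\tau\}$. Hence $H_i=\sum_j\partial_j\Theta_{ij}$ for the antisymmetric field $\Theta_{ij}=\Delta^{-1}(\partial_jH_i-\partial_iH_j)$.

We show in the appendix that, at each point,
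\begin{equation}\label{spec}
\begin{gathered}
\E|v|^2\le\frac\Lambda{4\pi^2},\qquad\E|w|^2\le C\tau^{-3},\qquad\E q_0^2\le C\Lambda^2\tau^{-1/10},\\
\E|Y|^2\le C\Lambda^2\tau^{1/5},\qquad\E|\Theta|^2\le C\Lambda\tau^2.
\end{gathered}
\end{equation}
We also show there that these fields are smooth, and that their gradients have second moments at most $\tau^C$. They all lie in the first two chaoses. By Lemma \ref{L21}(1), outside an event of probability $\tau^{-\beta}$, we have on $3Q$
$$|v|\le\tau^{1/50},\quad|w|\le\tau^{-1},\quad|q_0|\le\tau^{-1/50},\quad|Y|\le\tau^{1/5},\quad|\Theta|\le\tau^{3/2}.$$
Consequently, uniformly on $3Q$,
\begin{align*}
|\lambda e+y|^2&=\lambda^2+2\lambda\,w\cdot e-q_1+\Big|v+w-\frac Y{2\lambda}\Big|^2\\
&=\lambda^2+\E|v|^2+q_0+o(1)\le\lambda'^2.
\end{align*}
Thus $y\cdot\nabla u\le\lambda'|\nabla u|-\lambda e\cdot\nabla u$ on $3Q$. By antisymmetry,
$$\int\chi_QH\cdot\nabla u=-\sum_{i,j}\int\Theta_{ij}\,\partial_j\chi_Q\,\partial_iu\le C\tau^{-3/2}\int_{3Q}|\nabla u|.$$
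Adding these two estimates gives \eqref{good}.
\end{proof}

Let $s\in[\tau^{-2}\sqrt t,1]$ be a power of $2$, and let $z\in s\Z^4/\Z^4$. Let $\mathscr C(s,z)$ be the class of sets $\Sigma\subset B(z,\tau^7s)$ such that $s^3\le\Per(\Sigma)<\infty$ and, for every power of two $\varrho\le s$,
\begin{equation}\label{cov}
\Gamma_\Sigma\text{ meets at most }\tau^7\varrho^{-3}\Per(\Sigma)\text{ dyadic cubes of side }\varrho.
\end{equation}
Put $F_{s,z}=\sup_{\Sigma\in\mathscr C(s,z)}\xi_t(\Sigma)/\Per(\Sigma)$ and $x_s=\log_+(s/\sqrt t)$.

\begin{lem}\label{L43}
For large $\tau$ and all $s,z$,
$$\P\Big(F_{s,z}\le\frac{\sqrt{x_s}}{2\pi}+3\vv\sqrt\tau\Big)>\frac12.$$
\end{lem}
\begin{proof}
The exceptional events below do not depend on $\Sigma\in\mathscr C(s,z)$. We write $S=\Per(\Sigma)$.

\textbf{Step 1.} We split the noise into blocks. Put $t_0=t$. Let $\sqrt{t_{i+1}/t_i}$ equal $\tau^\ell$ for even $i$ and $\tau^6$ for odd $i$. Let $I$ be the largest $i$ with $\sqrt{t_i}\le s\tau^{-\ell-11}$, or $I=0$ if there is none. Then $I=o(\tau)$ and $\sqrt{t_I}\ge s\tau^{-2\ell-11}$.

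Set $u_i=P_{t_i/2}1_\Sigma$ and $V_i=\|\nabla u_i\|_1\le S$. Let $g_i,\tilde g_i,\Lambda_i,L_i$ correspond to the block $a=t_i/2$, $a'=t_{i+1}-t_i/2$. By \eqref{flux},
\begin{equation}\label{dec}
\xi_t(\Sigma)=\sum_{i<I}\int g_i\cdot\nabla u_i+\int g^*\cdot\d(D1_\Sigma),\qquad g^*=(-\Delta)^{-1}P_{t_I}W.
\end{equation}
In the last integral we may replace $g^*$ by $g^*-g^*(z)$. On $B(z,\tau^7s)$,
$$\E|g^*(x)-g^*(z)|^2\le C\sum_{k\ne0}|k|^{-4}\e^{-2t_I|k|^2}\big(1\wedge|k|^2\dist(x,z)^2\big)\le C\log\tau,$$
and $\E|\nabla g^*|^2\le C/t_I$. By Lemma \ref{L21}(1), with probability $1-o(1)$ the last integral in \eqref{dec} is at most $\tau^{1/50}S$. By Lemma \ref{L21}(2), with probability $1-o(1)$,
\begin{equation}\label{crude}
\|\tilde g_i\|_\infty\le\tau^2,\qquad\|g_i-\tilde g_i\|_\infty\le\tau^{-1},\qquad i<I.
\end{equation}

Define $\lambda_i$ backwards: $\lambda_i=\vv\sqrt\tau$ if $i+2\ge I$, and $\lambda_i=\lambda'_{i+2}$ otherwise. Here $\lambda'_i$ is given by \eqref{lam} with $\lambda_i$ and $\Lambda_i$. We have $\Lambda_i\le\log\sqrt{t_{i+1}/t_i}+1$, and each odd block follows an even one. Hence
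\begin{equation}\label{tot}
\lambda_0'^2\le\vv^2\tau+\frac{x_s}{4\pi^2}+2I,\qquad\lambda_1'^2\le\vv^2\tau+\frac{6\tau}\ell+2I,
\end{equation}
whenever these blocks are present. In particular, all $\lambda_i$ lie in $[\vv\sqrt\tau,\sqrt\tau]$.

\textbf{Step 2.} We show that bad cells are negligible. Fix $i<I$ and write $L=L_i$. Let $R$ be the power of $2$ in $[\tau^\ell,2\tau^\ell)$, so that $RL\le s\tau^{-7}$. Let $\mathscr T(\Sigma)$ be the family of dyadic cubes of side $RL$ that meet $\Gamma_\Sigma$. By \eqref{cov}, it has at most
$$n:=\lceil\tau^7S/(RL)^3\rceil$$
members, and $n\ge\tau^{28}$.

For given $n$, at most $\e^{Cn}$ families $\mathscr T(\Sigma)$ occur. To see this, select the cubes meeting $\Gamma_\Sigma$ from side $s$ downwards. At side $s$, they form a subset of $C\tau^{28}\le Cn$ given cubes. At side $2^jRL$ there are at most $8^{-j}n$ of them, which leaves at most $2^{16\cdot8^{-j}n}$ choices for their children.

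Fix one family. At most $CnR^4$ cells $Q$ are such that $5Q$ meets one of its cubes. Split these cells into $8^4$ classes according to their coordinates modulo $8$. Within a class, the cells are bad independently. By Lemma \ref{L42} with $\beta=4\ell+1$, the number $Z$ of bad cells in a class satisfies $\E\e^Z\le\e^n$.

Now use Markov's inequality, and take a union bound over the classes, the families and $n\ge\tau^{28}$. Outside an event of probability $\e^{-\tau}$, every $\Sigma\in\mathscr C(s,z)$ has at most $Cn\le C\tau^{7-3\ell}S/L^3$ bad cells with $5Q\cap\Gamma_\Sigma\ne\emptyset$.

For each such cell, $\int_{3Q}|\nabla u_i|\le CL^4/\sqrt{t_i}\le C\tau^{\ell+3}L^3$. Since $|\nabla u_i|\le P_{t_i/2}|D1_\Sigma|$, the cells with $5Q\cap\Gamma_\Sigma=\emptyset$ contribute at most $\e^{-\tau}S$ in total. As $\ell\ge8$, we conclude that
\begin{equation}\label{bad}
\sum_{Q\text{ bad}}\int_{3Q}|\nabla u_i|\le\tau^{-3}S.
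\end{equation}

\textbf{Step 3.} We sum over cells and then over blocks. For each cell, choose $e_Q\in\mathscr E$ with
$$e_Q\cdot\int\chi_Q\nabla u_i\ge(1-\tau^{-2})\Big|\int\chi_Q\nabla u_i\Big|.$$
We have $\nabla u_{i+2}=\sum_QP_\theta(\chi_Q\nabla u_i)$, where $\theta=(t_{i+2}-t_i)/2\ge(\tau^2L_i)^2$. For $x,x'\in3Q$, the kernels $p_\theta(x,\cdot)$ and $p_\theta(x',\cdot)$ differ by at most $C\tau^{-2}$ in $L^1$. Hence
$$V_{i+2}\le\sum_Q\Big|\int\chi_Q\nabla u_i\Big|+C\tau^{-2}S.$$
On good cells we apply \eqref{good} with $e=e_Q$. On bad cells the right side of \eqref{good} is nonnegative, and the left side is controlled by \eqref{crude} and \eqref{bad}. Altogether,
$$\int g_i\cdot\nabla u_i\le\lambda_i'V_i-\lambda_iV_{i+2}+C\tau^{-1}S,\quad i<I.$$
These bounds telescope along the even indices and along the odd indices. By \eqref{dec} and \eqref{tot}, with probability $1-o(1)$,
$$F_{s,z}\le\frac{\sqrt{x_s}}{2\pi}+(1+\sqrt2)\vv\sqrt\tau+o(\sqrt\tau).\qedhere$$
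\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1.} We reduce to the classes $\mathscr C(s,z)$. By Lemma \ref{L21}(2), $\|\xi_t\|_\infty\le C\tau/\sqrt t$ with probability $1-o(1)$. Assume this, and assume that $\|\xi_t\|_*\ge1$.

By the coarea formula, there is a set $E$ with
$$|\xi_t(E)|\ge(1-\tau^{-1})\|\xi_t\|_*\Per(E).$$
In particular $\Per(E)\le C\tau/\sqrt t$. Let $\Sigma$ be given by Lemma \ref{L41} with $f=\xi_t$ and $\gamma=\tau^{-2}$, and let $S=\Per(\Sigma)$. Since $(\tau/\sqrt t)^\gamma\to1$, maximality gives
$$|\xi_t(\Sigma)|\ge(1-o(1))\|\xi_t\|_*S^{1+\gamma}.$$
By \eqref{iso}, this forces $S^{1/3}\ge c\sqrt t/\tau$. Thus $S^\gamma\ge1-o(1)$.

Let $s$ be the largest power of $2$ not exceeding $(S\wedge1)^{1/3}$. Part (1) of Lemma \ref{L41} implies \eqref{cov}. Part (2) then shows that $\Sigma$ or its complement belongs to some $\mathscr C(s,z)$. Write $F^-_{s,z}$ for $F_{s,z}$ computed with $-\xi$. With probability $1-o(1)$,
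\begin{equation}\label{red}
\|\xi_t\|_*\le1\vee\Big((1+o(1))\max_{s,z}\,(F_{s,z}\vee F^-_{s,z})\Big).
\end{equation}

\textbf{Step 2.} We bound the maximum. Let $\sigma_s^2$ be the supremum of ${\rm Var}\,\xi_t(\Sigma)/\Per(\Sigma)^2$ over $\mathscr C(s,z)$. By \eqref{var}, $\sigma_s\le C$.

If $s\le\tau^{-8}$, the sets of the class lie in a ball of radius $1/\tau$. Smoothing decreases the variance, and the Green function of $M$ is at most $(4\pi^2|x|^2)^{-1}+C$. By the Riesz rearrangement inequality and the isoperimetric inequality,
$$\sigma_s^2\le\frac1{\Per(B_1)^2}\iint_{B_1\times B_1}\frac{\d x\,\d x'}{4\pi^2|x-x'|^2}+C\tau^{-2}=\frac1{48\pi^2}+C\tau^{-2}.$$
Here we used that the potential of $B_1$ equals $\frac14-\frac{|x|^2}8$ on $B_1$. So the double integral is $\pi^2/12$, while $\Per(B_1)=2\pi^2$.

Put $y_s^2=8\log(1/s)+4\log\tau$. For $s>\tau^{-8}$ this is $O(\log\tau)$. Hence, uniformly in $s$,
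$$\sigma_sy_s\le\sqrt{\frac{\tau-x_s}{6\pi^2}}+o(\sqrt\tau).$$
There are $O(\tau)$ values of $s$, and $s^{-4}$ values of $z$ for each of them. By Lemma \ref{L43} and \eqref{conc}, with probability $1-O(1/\tau)$ we have, for all $s$ and $z$,
$$F_{s,z}\vee F^-_{s,z}\le\sqrt{\frac{x_s}{4\pi^2}}+\sqrt{\frac{\tau-x_s}{6\pi^2}}+4\vv\sqrt\tau\le\sqrt{\frac{5\tau}{12\pi^2}}+4\vv\sqrt\tau.$$
The last step is the Cauchy--Schwarz inequality. By \eqref{red}, the same bound holds for the median of $\|\xi_t\|_*$, up to $o(\sqrt\tau)$. By \eqref{var} and \eqref{conc}, the mean differs from the median by $O(1)$. Let $\vv\downarrow0$.
\end{proof}

\section{Lower bounds: proof of Corollary \ref{C}}

Let $\mathcal C_\delta$ be the time needed by $X$ to come within distance $\delta$ of every point of $M$. For the generator $\Delta$ and unit volume, the cover time theorem of Dembo, Peres and Rosen \cite{DPR} states that, for $d\ge3$,
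$$\lim_{\delta\downarrow0}\frac{\mathcal C_\delta}{\delta^{2-d}\log(1/\delta)}=\frac1{(d-2)\omega_d}\quad\text{a.s.}$$
Inverting this relation gives $TR_T^{d-2}/\log T\to\kappa$ almost surely.

Together with \eqref{LB} and Theorem \ref{T1}, this shows that
$$Y_T:=\frac T{\log T}\W_\infty(\mu_T,\mu)^{d-2}\to\kappa\quad\text{and}\quad\frac{\W_\infty(\mu_T,\mu)}{R_T}\to1$$
in probability. Since $Y_T\le CT$, Theorem \ref{T1} also gives $\E[Y_T^p;Y_T>b]\to0$ when $b$ is large in terms of $p$. Convergence in $L^p(\P)$ follows.\qed

\section*{Appendix}

\begin{proof}[Proof of \eqref{spec}]
Put $m(\varrho)=\e^{-a\varrho^2}-\e^{-\varrho^2}$. Then
$$0\le m(\varrho)\le1\wedge\varrho^2,\qquad\int_0^\infty m(\varrho)^2\,\frac{\d\varrho}\varrho\le\int_0^\infty m(\varrho)\,\frac{\d\varrho}\varrho=\Lambda.$$
The components of $g$ are independent, each with spectral density $(2\pi)^{-4}m(|k|)^2|k|^{-4}$. Hence $\E|g|^2\le C\Lambda$ and
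$$\E|w_0|^2\le C\int_{|k_\perp|<1/\tau}(1\wedge|k|^{-4})\,\d k\le C\tau^{-3}.$$
This proves the bound on $w$.

The trace of the spectral density of $v$ is at most
$$f(k):=\frac{m(|k|)^2}{(2\pi)^4|k|^2|k_\perp|^2}.$$
The surface measure of the unit sphere projects to $2(1-|z|^2)^{-1/2}\,\d z$ on the unit ball of $e^\perp$. So the integral of $|\theta_\perp|^{-2}$ over the sphere is $4\pi^2$. Moreover, its integral over any set $\{\theta:|\theta_\perp-z_0|\le\alpha\}$ is at most $C\alpha$. The first fact gives
$$\E|v|^2\le\int f\le\frac{4\pi^2\Lambda}{(2\pi)^4}=\frac\Lambda{4\pi^2}.$$

By Wick's formula, the spectral density of $q$ is at most $2f*f$. In particular, $\E q^2\le C\Lambda^2$. To estimate
$$\int_{\mathscr N}f*f=\iint1_{\mathscr N}(k+k')f(k)f(k')\,\d k\,\d k',$$
we may assume by symmetry that $|k'|\le|k|$, and we fix $k'$.

If $k+k'$ lies in the cone defining $\mathscr N$, then $|k_\perp+k'_\perp|\le2\tau^{-1/10}|k|$. In polar coordinates, the second fact above bounds the integral over such $k$ by $C\Lambda\tau^{-1/10}$. Since $f(k)\le|k_\perp|^{-2}$, the integral over $\{|k+k'|\le1/\tau\}$ is at most $C\tau^{-2}$. Integrating in $k'$, we get $\E q_0^2\le C\Lambda^2\tau^{-1/10}$.

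The multiplier defining $Y$ has modulus $|k|/|k_\perp|\le\tau^{1/10}$ on $\mathscr N^c$, which gives the bound on $Y$. Hence $\E|H|^2\le C\Lambda$. The multiplier taking $H$ to $\Theta$ is at most $C/|k|\le C\tau$ on the spectrum of $H$, which gives the bound on $\Theta$.

Finally, $m(\varrho)\le\e^{-a\varrho^2}$ and $1/a\le\tau^C$. So the spectral densities above have moments of all orders, and their second moments are at most $\tau^C$. This proves the smoothness of the fields and the bounds on their gradients.
\end{proof}

\end{document}
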